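\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{A Short Proof of Huang's Rule for Separated Descents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang proved that when two permutations have separated descents, the product of their Schubert polynomials expands with Edelman--Greene coefficients of rectangular shape. We give a short algebraic proof. The product is a symmetrization of one double Schubert polynomial: divided differences reduce this identity to a case in which the symmetrization has only one nonzero term. Huang's rule follows by comparing coefficients.
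\end{abstract}

\maketitle

\section{Introduction}

The Schubert polynomials $\Sch_\sigma$ form a basis of $\Z[x_1,x_2,\dots]$, and the \emph{Schubert structure constants} are defined by $\Sch_\pi\Sch_\rho=\sum_\sigma c_{\pi,\rho}^\sigma\Sch_\sigma$. They are nonnegative for geometric reasons, but counting rules for them are known only in special cases.

This paper concerns one such case. Fix $0\le k\le n$. Permutations $\pi,\rho\in S_n$ have \textbf{separated descents} at $k$ when
\[\pi(1)<\dots<\pi(k)\qquad\text{and}\qquad\rho(k+1)<\dots<\rho(n).\]
The condition is due to Knutson and Zinn-Justin \cite{KZJ}, who found a puzzle rule for it. The subcase with one Grassmannian factor had been treated by Kogan \cite{Kog}, Knutson--Yong \cite{KY} and Lenart \cite{Len}. Fan--Guo--Xiong \cite{FGX} and Samuel \cite{Sam24,Sam26} gave further rules, valid for double Schubert polynomials with independent secondary variables.

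Huang \cite{Hua} showed that these structure constants are Edelman--Greene coefficients. Her proof constructs insertion and rectification algorithms on bumpless pipe dreams, and shows that they respect Coxeter--Knuth and dual equivalence. The other rules above count different objects, so a further argument is needed to reach her statement from them. For puzzles, a correspondence found by Gao and Huang is reported in \cite{KZJ}. Our goal is a direct proof, with no bijections, pipe dreams or Yang--Baxter equations.

Following \cite{Hua}, let $\pi\star\rho$ be the permutation of $\{1-k,\dots,2n-k\}$ given by
\[(\pi\star\rho)(i)=\begin{cases}
\pi(i+k)-k & 1-k\le i\le 0,\\
\rho(i)+n-k & 1\le i\le k,\\
\pi(i)-k & k<i\le n,\\
\rho(i-n+k)+n-k & n<i\le 2n-k.
\end{cases}\]
Let $R$ be the partition with $k$ rows of length $n-k$, and let elements of $S_{2n-k}$ fix $1-k,\dots,0$. We prove the main theorem of \cite{Hua} in full (Theorem~\ref{thm:main}).

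\vskip 0.5em
\noindent\textbf{Theorem} (Huang)\textbf{.}
Let $\pi,\rho\in S_n$ have separated descents at $k$. If
\begin{equation}\label{eq:length}
\sigma\in S_{2n-k}\quad\text{and}\quad
\ell(\pi\star\rho)-\ell(\sigma)=\ell((\pi\star\rho)\sigma^{-1})=k(n-k),
\end{equation}
then $c_{\pi,\rho}^\sigma$ is the Edelman--Greene coefficient $j_R^{(\pi\star\rho)\sigma^{-1}}$, and so counts the reduced word tableaux of shape $R$ for $(\pi\star\rho)\sigma^{-1}$. If \eqref{eq:length} fails, then $c_{\pi,\rho}^\sigma=0$.
\vskip 0.5em

For example, take $n=3$, $k=2$, $\pi=132$ and $\rho=213$, so that $\pi\star\rho=[-1,1,3,2,0,4]$. Condition \eqref{eq:length} holds for $\sigma=312$ and $\sigma=231$, and $(\pi\star\rho)\sigma^{-1}$ is then $s_0s_1$ and $s_0s_2$ respectively. Each has one reduced word tableau of shape $R=(1,1)$:
\[\begin{array}{|c|}\hline 0\\\hline 1\\\hline\end{array}
\qquad\text{and}\qquad
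\begin{array}{|c|}\hline 0\\\hline 2\\\hline\end{array}\;.\]
Accordingly, $\Sch_{132}\Sch_{213}=(x_1+x_2)x_1=\Sch_{312}+\Sch_{231}$.

The idea of the proof is to treat all $\sigma$ at once. Translate $\pi\star\rho$ to a permutation $w\in S_{2n}$. The theorem amounts to saying that $\Sch_\pi(x)\Sch_\rho(x)$ is the coefficient of the Schur polynomial $s_R(y_1,\dots,y_k)$ in $\Sch_w(y_1,\dots,y_k,x_1,x_2,\dots)$. When $\pi$ is as long as possible, $\Sch_w$ factors and this can be read off. To shorten $\pi$, we pass to double Schubert polynomials and apply divided differences in the secondary variables. For this we replace ``coefficient of $s_R$'' by a classical symmetrization operator that commutes with them.

The closest earlier argument is that of \cite[Section 3]{FGX}, which also gives the two factors independent secondary variables and descends from a longest permutation by divided differences; see also \cite{Sam24}. Reading Edelman--Greene coefficients off a Schubert polynomial is a finite form of the coproduct formula of Lam--Lee--Shimozono \cite{LLS}. Our contribution is the identity in Proposition~\ref{prop:key} and its use to prove Huang's rule.

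Section 2 lists the textbook facts that we assume. Section 3 proves two standard lemmas. Section 4 proves the identity and the theorem, and Section 5 contains some remarks.

\section{Preliminaries}

Permutations are composed as functions, so $ws_i$ is obtained from $w$ by exchanging the entries in positions $i$ and $i+1$, and $s_iw$ by exchanging the values $i$ and $i+1$. We write $S_\infty=\bigcup_N S_N$ and $1^m\times w=[1,\dots,m,w(1)+m,w(2)+m,\dots]$. A comma between lists of variables denotes concatenation.

\subsection{Schubert polynomials}
Our reference is \cite[Chapters IV and VI]{Mac}. Let $\partial_if=(f-s_if)/(x_i-x_{i+1})$, where $s_i$ exchanges $x_i$ and $x_{i+1}$. The \textbf{double Schubert polynomials} $\Sch_w(x;a)$, for $w\in S_\infty$, are determined by
\[\Sch_{[N,\dots,2,1]}(x;a)=\prod_{i+j\le N}(x_i-a_j),\qquad
\partial_i\Sch_w=\begin{cases}\Sch_{ws_i}&\text{if }w(i)>w(i+1),\\0&\text{otherwise.}\end{cases}\]
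In particular, $\Sch_w$ is symmetric in $x_i$ and $x_{i+1}$ when $w(i)<w(i+1)$. Let $\partial_i^a$ be the divided difference in $a_i$ and $a_{i+1}$. The symmetry $\Sch_w(x;a)=(-1)^{\ell(w)}\Sch_{w^{-1}}(a;x)$ gives
\begin{equation}\label{eq:left}
\Sch_w(x;a)=-\partial_i^a\,\Sch_{s_iw}(x;a)\qquad\text{if }\ell(s_iw)>\ell(w).
\end{equation}

The \textbf{Schubert polynomial} $\Sch_w(x)=\Sch_w(x;0)$ is homogeneous of degree $\ell(w)$. For a reduced expression $\sigma=s_{i_1}\cdots s_{i_l}$, put $\partial_\sigma=\partial_{i_1}\cdots\partial_{i_l}$. By the defining recursion,
\begin{equation}\label{eq:right}
\partial_\sigma\Sch_w=\begin{cases}\Sch_{w\sigma^{-1}}&\text{if }\ell(w\sigma^{-1})=\ell(w)-\ell(\sigma),\\0&\text{otherwise.}\end{cases}
\end{equation}
Hence the coefficient of $\Sch_\sigma(x)$ in the Schubert expansion of $f$ is $(\partial_\sigma f)|_{x=0}$.

\subsection{Edelman--Greene coefficients}
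The \textbf{Stanley symmetric function} of $u$ is the coefficientwise limit $F_u=\lim_{m\to\infty}\Sch_{1^m\times u}$. By \cite{BJS}, this agrees with the definition by compatible sequences used in \cite{Hua}. The \textbf{Edelman--Greene coefficients} are defined by the Schur expansion $F_u=\sum_\lambda j_\lambda^u s_\lambda$, so $j^u_\lambda=0$ unless $|\lambda|=\ell(u)$.

A \textbf{reduced word tableau} for $u$ is a tableau with strictly increasing rows and columns whose entries, read from right to left in each row starting with the top row, form a reduced word of $u$. Edelman and Greene \cite{EG} proved that $j_\lambda^u$ is the number of such tableaux of shape $\lambda$. We need this only to phrase the answer as a count. Both notions extend to permutations of any interval of integers by translation, which adds a constant to every tableau entry.

\section{Factorization and Symmetrization}

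The statements in this section are well known. We prove them so that the argument depends only on Section 2.

\subsection{Factorization}
For $v\in S_N$ and $0\le m\le N$, insert a new smallest value after position $m$ to get
\[v^{(m)}=[v(1)+1,\dots,v(m)+1,\ 1,\ v(m+1)+1,\dots,v(N)+1].\]
Thus $v^{(0)}=1\times v$. If $v$ has no descents after position $m$, then neither does $v^{(m)}$.

\begin{lemma}\label{lem:factor}
Let $t$ be a single variable.
\begin{itemize}
\item[(a)] If $v$ has no descents after position $m$, then
\[\Sch_{v^{(m)}}(x;t,a)=(x_1-t)\cdots(x_m-t)\,\Sch_v(x;a).\]
\item[(b)] For every $v$, we have $\Sch_{1\times v}(t,x;t,a)=\Sch_v(x;a)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $T_if=\partial_i((x_i-t)f)=s_if+(x_i-t)\partial_if$. For all $v\in S_N$ and $0\le m\le N$,
\[\Sch_{v^{(m)}}(x;t,a)=(x_1-t)\cdots(x_m-t)\;T_{m+1}\cdots T_N\,\Sch_v(x;a).\]
Indeed, for $m=N$ and $v=[N,\dots,1]$ this is the definition. Applying the operators $\partial_i$ with $i<N$ gives it for $m=N$ and all $v$, and applying $\partial_m$ passes from $m$ to $m-1$.

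In (a), every $T_i$ with $i>m$ fixes $\Sch_v$. For (b), take $m=0$. Since $T_if$ and $s_if$ agree when $x_i=t$, we have $(T_1\cdots T_Nf)(t,x_1,\dots,x_N)=f(x_1,\dots,x_N,t)$, and $f=\Sch_v$ does not depend on its last argument.
\end{proof}

From now on, $y=(y_1,\dots,y_k)$. A polynomial $f$ that is symmetric in $y$ has a unique expansion in the Schur polynomials $s_\lambda(y)$, where $\lambda$ has at most $k$ rows, with coefficients in the remaining variables. We write $[s_R(y)]f$ for the coefficient of $s_R(y)$.

\begin{corollary}\label{cor:stanley}
If $u(1)<\dots<u(k)$, then $[s_R(y)]\,\Sch_u(y,0,0,\dots)=j_R^u$.
\end{corollary}

\begin{proof}
The polynomial $\Sch_{1^m\times u}$ is symmetric in its first $m+k$ variables. Together with Lemma~\ref{lem:factor}(b), this gives
\[\Sch_{1^m\times u}(y,0,0,\dots)=\Sch_{1^m\times u}(0^m,y,0,\dots)=\Sch_u(y,0,0,\dots).\]
Letting $m\to\infty$ shows that the right side is $F_u(y)$.
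\end{proof}

\subsection{Symmetrization}
From now on, $a=(a_1,\dots,a_n)$ and $b=(b_1,\dots,b_n)$. For $f\in\Z[y,x,a,b]$ symmetric in $y$, define
\[\Phi(f)=\sum_{I}\frac{f|_{y=a_I}}{\prod_{i\in I,\,j\in I^c}(a_i-a_j)}.\]
Here $I$ runs over the $k$-element subsets of $\{1,\dots,n\}$, $I^c$ is its complement, and $a_I=(a_i)_{i\in I}$.

\begin{lemma}\label{lem:phi}
The operator $\Phi$ has the following properties.
\begin{itemize}
\item[(a)] It commutes with $\partial_i^a$ for $1\le i<n$.
\item[(b)] $\Phi(f)$ is a polynomial, and $\Phi(f)|_{a=0}=[s_R(y)]\,(f|_{a=0})$.
\end{itemize}
\end{lemma}

\begin{proof}
The operator $\Phi$ is linear over $\Z[x,a,b]$. It also commutes with permutations of $a_1,\dots,a_n$, as one sees by permuting the sets $I$. This proves (a).

By linearity, it suffices to prove (b) for $f=s_\lambda(y)$. Let $\Delta(a)=\prod_{i<j}(a_i-a_j)$, and let $\varepsilon_I$ be the sign of the permutation that lists $I$ and then $I^c$, each in increasing order. The bialternant formula for $s_\lambda$ and Laplace expansion along the first $k$ rows give
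\[\Delta(a)\,\Phi(s_\lambda(y))=\sum_I\varepsilon_I\,s_\lambda(a_I)\Delta(a_I)\,\Delta(a_{I^c})=\det\big(a_j^{e_i}\big)_{i,j=1}^n,\]
where $e=(\lambda_1+k-1,\dots,\lambda_k,\ n-k-1,\dots,1,0)$. If $\lambda$ does not contain $R$, then $\lambda_k<n-k$, two rows coincide, and $\Phi(s_\lambda(y))=0$. Otherwise $\Phi(s_\lambda(y))=s_{\lambda-R}(a)$, whose constant term is $1$ for $\lambda=R$ and $0$ for $\lambda\neq R$.
\end{proof}

\section{Products with separated descents}

\subsection{The star operation and double Schubert polynomials}
Let $\pi,\rho\in S_n$ have separated descents at $k$. Adding $k$ to all positions and values of $\pi\star\rho$ gives the following element of $S_{2n}$:
\begin{multline*}
w(\pi,\rho)=[\,\pi(1),\dots,\pi(k),\ \ \rho(1)+n,\dots,\rho(k)+n,\\
\pi(k+1),\dots,\pi(n),\ \ \rho(k+1)+n,\dots,\rho(n)+n\,].
\end{multline*}
Its first $k$ entries increase, so $\Sch_{w(\pi,\rho)}(y,x;a,b)$ is symmetric in $y$.

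\begin{proposition}\label{prop:key}
If $\pi,\rho\in S_n$ have separated descents at $k$, then
\[\Phi\big(\Sch_{w(\pi,\rho)}(y,x;a,b)\big)=\Sch_\pi(x;a)\,\Sch_\rho(x;b).\]
\end{proposition}

\begin{proof}
Fix $\rho$. We use downward induction on $\ell(\pi)$, starting from
\[\pi_0=[\,n-k+1,\dots,n,\ \ n-k,\dots,2,1\,].\]

\emph{The case $\pi=\pi_0$.} The permutation $1^k\times\rho$ has no descents after position $2k$, and applying $v\mapsto v^{(m)}$ for $m=2k,2k+1,\dots,k+n-1$ in turn transforms it into $w(\pi_0,\rho)$. In the same way, taking $m=k,\dots,n-1$ transforms the identity of $S_k$ into $\pi_0$. Lemma~\ref{lem:factor}(a), with $t=a_{n-k},\dots,a_1$ in turn, therefore gives $\Sch_{\pi_0}(x;a)=\prod_{j=1}^{n-k}\prod_{i=1}^{n-j}(x_i-a_j)$ and
\[\Sch_{w(\pi_0,\rho)}(y,x;a,b)=\Bigg(\prod_{j=1}^{n-k}\prod_{i=1}^k(y_i-a_j)\Bigg)\,\Sch_{\pi_0}(x;a)\;\Sch_{1^k\times\rho}(y,x;a_J,b),\]
where $J=\{n-k+1,\dots,n\}$. The product in parentheses vanishes at $y=a_I$ unless $I=J$. At $y=a_J$ it cancels the denominator in $\Phi$, and the last factor becomes $\Sch_\rho(x;b)$ by Lemma~\ref{lem:factor}(b). This proves the identity for $\pi_0$.

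\emph{The case $\pi\ne\pi_0$.} Some value $i+1$ occurs in $\pi$ after position $k$ and to the right of the value $i$. Otherwise, if $M$ is the largest value after position $k$, then $M,M-1,\dots,1$ would all occur after position $k$ in this order, forcing $\pi=\pi_0$. For this $i$, the permutation $s_i\pi$ is longer than $\pi$, and its first $k$ entries still increase. The values $1,\dots,n$ occur in the same order in $w(\pi,\rho)$ as in $\pi$, so $w(s_i\pi,\rho)=s_iw(\pi,\rho)$ is longer than $w(\pi,\rho)$.

Now apply $-\partial_i^a$ to the identity for $s_i\pi$. This operator commutes with $\Phi$ by Lemma~\ref{lem:phi}(a), and $\Sch_\rho(x;b)$ does not involve $a$. By \eqref{eq:left}, the result is the identity for $\pi$.
\end{proof}

\subsection{Main theorem}

\begin{theorem}[Huang]\label{thm:main}
Let $\pi,\rho\in S_n$ have separated descents at $k$, and let $\sigma\in S_\infty$. If \eqref{eq:length} holds, then $c_{\pi,\rho}^\sigma=j_R^{(\pi\star\rho)\sigma^{-1}}$, the number of reduced word tableaux of shape $R$ for $(\pi\star\rho)\sigma^{-1}$. Otherwise $c_{\pi,\rho}^\sigma=0$.
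\end{theorem}

\begin{proof}
Write $w=w(\pi,\rho)$ and $u=w\,(1^k\times\sigma)^{-1}$. Setting $a=b=0$ in Proposition~\ref{prop:key} and using Lemma~\ref{lem:phi}(b), we get
\begin{equation}\label{eq:single}
\Sch_\pi(x)\,\Sch_\rho(x)=[s_R(y)]\,\Sch_w(y,x).
\end{equation}
Apply $\partial_\sigma$ in the variables $x$, and then set $x=0$. The left side becomes $c_{\pi,\rho}^\sigma$. On the right, $x_i$ is the $(k+i)$th argument of $\Sch_w$, so by \eqref{eq:right} we obtain $[s_R(y)]\,\Sch_u(y,0,0,\dots)$ if $\ell(u)=\ell(w)-\ell(\sigma)$, and $0$ otherwise. Since $u(i)=\pi(i)$ for $i\le k$, Corollary~\ref{cor:stanley} gives
\[c_{\pi,\rho}^\sigma=\begin{cases}j_R^u&\text{if }\ell(u)=\ell(w)-\ell(\sigma),\\0&\text{otherwise.}\end{cases}\]

In the first case, a reduced word of $1^k\times\sigma$ is a suffix of a reduced word of $w\in S_{2n}$, so $\sigma\in S_{2n-k}$. Moreover $j_R^u=0$ unless $\ell(u)=|R|=k(n-k)$. As $w$ and $u$ are the translates by $k$ of $\pi\star\rho$ and $(\pi\star\rho)\sigma^{-1}$, both assertions follow.
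\end{proof}

\begin{example}
In the example of the introduction, $w=135426$ and
\[\Sch_w(y,x)=(x_1+x_2)\,s_{(2,1)}(y)+x_1x_2\,s_{(2)}(y)+(x_1^2+x_1x_2)\,s_{(1,1)}(y)+x_1^2x_2\,s_{(1)}(y).\]
The coefficient of $s_{(1,1)}(y)$ is $\Sch_{132}\Sch_{213}$, in agreement with \eqref{eq:single}.
\end{example}

\section{Final remarks}

Although no geometry is needed above, $\Phi$ is the localization formula for equivariant integration over the Grassmannian of $k$-planes in $\mathbb{C}^n$. The evaluation of $\Phi(s_\lambda)$ is the classical Gysin formula of \cite{JLP}. The factor $\prod(y_i-a_j)$ in the case $\pi=\pi_0$ is the class of a torus-fixed point, which explains why one term survives.

Proposition~\ref{prop:key} also gives an equivariant statement. For a further list of variables $z$, the coefficient of $\Sch_\sigma(x;z)$ in a polynomial $f$ is $(\partial_\sigma f)|_{x=z}$. Since $\partial_\sigma$ commutes with $\Phi$, the coefficient of $\Sch_\sigma(x;z)$ in $\Sch_\pi(x;a)\Sch_\rho(x;b)$ is $\Phi(\Sch_u(y,z;a,b))$ if $\ell(u)=\ell(w)-\ell(\sigma)$, and $0$ otherwise. Unlike the rules of \cite{KZJ,FGX,Sam24}, this expression is not manifestly positive.

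Huang's paper contains more than its main theorem: it also gives a weight-preserving bijection that generalizes jeu de taquin, and a rule for several factors. We have not treated those results here.

\begin{thebibliography}{Sam26}

\bibitem[BJS93]{BJS}
S.~Billey, W.~Jockusch and R.~Stanley, \emph{Some combinatorial properties of Schubert polynomials}, J. Algebraic Combin. \textbf{2} (1993), 345--374.

\bibitem[EG87]{EG}
P.~Edelman and C.~Greene, \emph{Balanced tableaux}, Adv. Math. \textbf{63} (1987), 42--99.

\bibitem[FGX23]{FGX}
N.~J.~Y. Fan, P.~L. Guo and R.~Xiong, \emph{Bumpless pipe dreams meet puzzles}, arXiv:2309.00467.

\bibitem[Hua22]{Hua}
D.~Huang, \emph{Schubert products for permutations with separated descents}, Int. Math. Res. Not., doi:10.1093/imrn/rnac299; arXiv:2105.01591.

\bibitem[JLP81]{JLP}
T.~J\'ozefiak, A.~Lascoux and P.~Pragacz, \emph{Classes of determinantal varieties associated with symmetric and skew-symmetric matrices}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{45} (1981), 662--673.

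\bibitem[Kog00]{Kog}
M.~Kogan, \emph{Schubert geometry of flag varieties and Gelfand--Cetlin theory}, Ph.D. thesis, Massachusetts Institute of Technology, 2000.

\bibitem[KY04]{KY}
A.~Knutson and A.~Yong, \emph{A formula for $K$-theory truncation Schubert calculus}, Int. Math. Res. Not. (2004), no.~70, 3741--3756.

\bibitem[KZJ23]{KZJ}
A.~Knutson and P.~Zinn-Justin, \emph{Schubert puzzles and integrability III: separated descents}, arXiv:2306.13855.

\bibitem[Len10]{Len}
C.~Lenart, \emph{Growth diagrams for the Schubert multiplication}, J. Combin. Theory Ser. A \textbf{117} (2010), 842--856.

\bibitem[LLS21]{LLS}
T.~Lam, S.~J. Lee and M.~Shimozono, \emph{Back stable Schubert calculus}, Compos. Math. \textbf{157} (2021), 883--962.

\bibitem[Mac91]{Mac}
I.~G. Macdonald, \emph{Notes on Schubert polynomials}, Publications du LaCIM, vol.~6, Universit\'e du Qu\'ebec \`a Montr\'eal, 1991.

\bibitem[Sam24]{Sam24}
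M.~J. Samuel, \emph{A Molev--Sagan type formula for double Schubert polynomials}, arXiv:2401.11060.

\bibitem[Sam26]{Sam26}
M.~J. Samuel, \emph{Dominant permutations, positive mixed-variable formulas, and product--splitting equivalence for (double) Schubert polynomials}, arXiv:2611.10953.

\end{thebibliography}

\end{document}
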